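\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\<{\langle}
\def\>{\rangle}
\def\calf{\mathcal F}
\def\calg{\mathcal G}
\def\calj{\mathcal J}
\def\call{\mathcal L}
\def\cals{\mathcal S}
\def\calu{\mathcal U}
\def\calx{\mathcal X}
\def\LP{L^2_{\mathcal P}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Stochastic Maximum Principle for\\
Partial Differential Equations Driven by White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
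We give a short proof of the maximum principle of Fuhrman, Hu and Tessitore
for a controlled evolution equation driven by a cylindrical Wiener process,
with a convex set of control actions. The proof includes existence, uniqueness
and trace class regularity for the singular adjoint equation. These follow from
one contraction estimate and an explicit formula for the martingale term,
without any approximation of the equation.
\end{abstract}

\section{Introduction}

We study the problem of minimizing the cost
\begin{equation}\label{cost}
J(u)=\E\int_0^TL(X_t,u_t)\,dt+\E\,\Phi(X_T)
\end{equation}
when the state $X$ takes values in a Hilbert space $H$ and solves
\begin{equation}\label{state}
dX_t=AX_t\,dt+F(X_t,u_t)\,dt+G(X_t,u_t)\,dW_t,\qquad X_0=x.
\end{equation}
Here $A$ generates a strongly continuous semigroup, $W$ is a cylindrical Wiener
process, and the control $u$ takes values in a convex set $\calu$. The operator
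$G$ need not be Hilbert--Schmidt, so that heat equations with multiplicative
space-time white noise are included.

Necessary conditions of Pontryagin's type for stochastic systems in infinite
dimensions go back to Bensoussan \cite{Be}; see also \cite{HuPe90,LuZh}, and
\cite{Pe} for the general finite-dimensional theory. The case of white noise was
settled by Fuhrman, Hu and Tessitore \cite[Theorem 3.6]{FHT}. Their stochastic
maximum principle (SMP) says that an optimal pair $(\bar u,\bar X)$ satisfies,
for $v\in\calu$,
$$
\<\nabla_uF(\bar X_t,\bar u_t)(v-\bar u_t),p_t\>
+\nabla_uL(\bar X_t,\bar u_t)(v-\bar u_t)
+\Tr\big[q_t^*\,\nabla_uG(\bar X_t,\bar u_t)(v-\bar u_t)\big]\ge0,
$$
where $(p,q)$ is the unique solution of a backward stochastic differential
equation (BSDE). The drift of this BSDE contains the series
$\sum_iC_i^*(t)q_te_i$, where $(e_i)$ is an orthonormal basis and
$C_i(t)=\nabla_x[G(\bar X_t,\bar u_t)e_i]$. There are two difficulties: for a
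general Hilbert--Schmidt operator $q_t$, neither the series nor the trace is
defined.

In \cite{FHT} the series is truncated, the truncated BSDEs are compared with a
doubly indexed family of forward equations, and the solution is identified as a
weak limit. Trace class regularity is then obtained from a measurable singular
value decomposition, and the SMP from a further finite rank approximation.
Hu and Tang \cite{HuTa} build on this linear theory to solve nonlinear
equations, and Qian, Yin, Cao and Zhang \cite{QYCZ} extend the approximation
method to systems with jumps and partial observation.

Our purpose is to prove the theorem of \cite{FHT} without these steps. If the
whole drift $\varphi$ of the BSDE is regarded as given, then $q_t$ is an explicit
integral of operators of the form $e^{rA^*}R$, with $R$ Hilbert--Schmidt. For
such an operator both difficulties disappear, because
$$
\sum_iC_i^*\,e^{rA^*}Re_i=\big(\nabla_x[e^{rA}G]\big)^*R,
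\qquad
(e^{rA^*}R)^*\,(\nabla_uG\,v)=R^*\,\big(\nabla_u[e^{rA}G]\,v\big).
$$
The first expression is a vector of $H$ and the second is a product of two
Hilbert--Schmidt operators. It remains to find $\varphi$. The first variation of
the state solves a linear equation $Y=KY+b$, where $\|K\|\le1/2$ for a suitable
weighted norm. We show that the adjoint BSDE is equivalent to the transposed
equation $\varphi=\ell+K^*\varphi$, where $\ell$ is the gradient of the cost.
Existence, uniqueness and duality follow together. The argument also gives
a little more than \cite{FHT}: the series converges strongly, and the
hypothesis that $e^{rA}$ be Hilbert--Schmidt is not needed for the SMP.

Several ingredients are known. The explicit formula for $q$ is that of Hu and
Peng \cite{HuPe91}. It also appears in the appendix of \cite{FHT}, as an
auxiliary tool for uniqueness. The weight $(T-t)^{2\alpha}$ comes from
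\cite{FHT}, an integral close to that of Lemma \ref{lem:weight} is estimated in
\cite[Section 2]{HuTa}, and exponential weights are the classical device of
Bielecki. The equation $\varphi=\ell+K^*\varphi$ is a linear backward stochastic
Volterra equation of the kind introduced, with its duality principle, by Yong
\cite{Yo06,Yo08}. Wang and Zheng \cite{WaZh} treat such equations in Hilbert
spaces with singular kernels and derive a maximum principle for running costs.
For adjoint processes viewed as Lagrange multipliers see \cite{BaSi}. What we
add is the evaluation of the series and of the trace on the explicit formula,
and a norm in which a single contraction handles the state, its adjoint and the
terminal cost. No result of these papers is used in the proofs.

Section 2 contains the assumptions and an example. In Section 3 we compute the
first variation and deduce the SMP from two propositions on the adjoint
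equation, which are proved in Section 4. The Appendix lists the textbook facts
that we use.

\section{Formulation of the Control Problem}

Let $H$ be a real separable Hilbert space. We write $\call(H)$, $\cals_2$ and
$\cals_1$ for the bounded, Hilbert--Schmidt and trace class operators on $H$.
The norms of the last two spaces are $|\cdot|_2$ and $|\cdot|_1$, and the scalar
product of $\cals_2$ is $\<\cdot,\cdot\>_2$. A map between Banach spaces is of
class $\calg^1$ if it is G\^ateaux differentiable with a strongly continuous
gradient.

We fix $T>0$ and a cylindrical Wiener process $W$ in $H$, with completed natural
filtration $(\calf_t)$. For a Hilbert space $E$, $\LP(E)$ is the space of
progressive processes in $L^2(\Omega\times[0,T];E)$. For processes, ``a.e.''
refers to $d\P\otimes dt$. The letter $c$ denotes constants that may change from
line to line. The following are the standing hypotheses of \cite{FHT}.

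\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}
\item[(i)] $A$ generates a strongly continuous semigroup $(e^{rA})_{r\ge0}$ on $H$.
\item[(ii)] $U$ is a separable Banach space and $\calu\subset U$ is convex.
\item[(iii)] $F:H\times U\to H$ is of class $\calg^1$, and $F(0,u)$ and
$\nabla F(x,u)$ are bounded for $x\in H$, $u\in\calu$.
\item[(iv)] $G$ maps $H\times U$ to $\call(H)$, and $e^{rA}G:H\times U\to\cals_2$
is of class $\calg^1$ for each $r>0$. For some $\alpha\in[0,1/2)$, the quantities
$r^\alpha|e^{rA}G(0,u)|_2$ and
$r^\alpha|\nabla[e^{rA}G(x,u)]|_{\call(H\times U,\cals_2)}$ are bounded for
$r\in(0,T]$, $x\in H$, $u\in\calu$.
\item[(v)] $L:H\times U\to\R$ and $\Phi:H\to\R$ are of class $\calg^1$, Lipschitz
and bounded.
\item[(vi)] For some orthonormal basis $(e_i)$ of $H$, the maps
$x\mapsto G(x,u)e_i$ are of class $\calg^1$, with gradients bounded uniformly in
$i,x,u$.
\item[(vii)] The maps $u\mapsto G(x,u)y$ are of class $\calg^1$, and
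$|\nabla_u[G(x,u)y]v|\le c|y||v|$ for $x,y\in H$, $u,v\in U$.
\end{enumerate}
\end{assumption}

Admissible controls are the progressive processes with values in $\calu$. We fix
$x\in H$ and set
\begin{equation}\label{Psi}
\Psi(X,u)_s=e^{sA}x+\int_0^se^{(s-t)A}F(X_t,u_t)\,dt
+\int_0^se^{(s-t)A}G(X_t,u_t)\,dW_t .
\end{equation}
The state associated with $u$ is the mild solution of \eqref{state}, that is,
the unique continuous adapted process with $\E\sup_t|X_t|^2<\infty$ and
$X=\Psi(X,u)$; see \cite{DaZa}.

By (iii) and (iv) there is a constant $c_0$ such that, on $H\times\calu$ and for
$0<r\le T$, $h\in H$, $v\in U$,
\begin{equation}\label{grad}
|e^{rA}\nabla F\,(h,v)|+|\nabla[e^{rA}G]\,(h,v)|_2\le c_0\,r^{-\alpha}(|h|+|v|).
\end{equation}
Since $\calu$ is convex, it follows that for $y,y'\in H$ and $u,u'\in\calu$
\begin{equation}\label{lip}
|e^{rA}(F(y,u)-F(y',u'))|+|e^{rA}(G(y,u)-G(y',u'))|_2
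\le c_0\,r^{-\alpha}(|y-y'|+|u-u'|).
\end{equation}

From now on $\bar u$ is an admissible control and $\bar X$ is its state. We write
\begin{align*}
B_t&=\nabla_xF(\bar X_t,\bar u_t), &
C_i(t)&=\nabla_x[G(\bar X_t,\bar u_t)e_i],\\
N_t(r)&=\nabla_x[e^{rA}G(\bar X_t,\bar u_t)], &
\Gamma_t(v)y&=\nabla_u[G(\bar X_t,\bar u_t)y]v .
\end{align*}
Thus $B_t,C_i(t),\Gamma_t(v)\in\call(H)$ and $N_t(r)\in\call(H,\cals_2)$.
Applying the difference quotients of $e^{rA}G$ to a fixed vector, we get
\begin{equation}\label{ident}
(N_t(r)h)e_i=e^{rA}C_i(t)h,\qquad
\nabla_u[e^{rA}G(\bar X_t,\bar u_t)]v=e^{rA}\Gamma_t(v).
\end{equation}

\subsection{An Example: the Heat Equation}

The following model is not used later, but it shows where the difficulty lies.
Let $A$ be the Dirichlet Laplacian in $H=L^2(0,1)$, let
$e_i(\xi)=\sqrt2\sin(i\pi\xi)$ and $U=C([0,1])$, and let $G(x,u)$ be
multiplication by $\sigma(x(\cdot),u(\cdot))$, with $\sigma\in C_b^1(\R^2)$.
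For $m\in H$,
$$
\sum_i|e^{rA}(me_i)|^2=\sum_je^{-2\pi^2j^2r}|me_j|^2\le c\,r^{-1/2}|m|^2,
$$
which gives the bounds in (iv) with $\alpha=1/4$. Here $C_i(t)$ is
multiplication by $(\partial_x\sigma)e_i$. For a rank one operator
$q=\<k,\cdot\>h$, the series $\sum_iC_i^*(t)qe_i$ converges in $L^1(0,1)$ to
$(\partial_x\sigma)hk$, which need not belong to $H$. So even trace class
regularity of $q$ does not make the series converge in $H$.

\section{The Stochastic Maximum Principle}

\subsection{First Variation}

To treat the running cost and the terminal cost together, we equip $[0,T]$ with
the measure $\mu(dt)=dt+\delta_T(dt)$. For $\lambda>0$ we define the weight
$$
w(t)=e^{\lambda t}(T-t)^{2\alpha}\quad(t<T),\qquad w(T)=\lambda e^{\lambda T}.
$$
Note that $w$ is bounded and that $1/w$ is $\mu$-integrable. Let $\calx$ and
$\calx'$ be the Hilbert spaces of progressive $H$-valued processes, modulo
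$\P\otimes\mu$-null sets, with the respective norms
$$
\|Y\|^2=\E\int_{[0,T]}|Y_t|^2\,\frac{\mu(dt)}{w(t)},\qquad
\|\varphi\|_*^2=\E\int_{[0,T]}|\varphi_t|^2\,w(t)\,\mu(dt).
$$
The pairing $[\varphi,Y]=\E\int_{[0,T]}\<\varphi_t,Y_t\>\,\mu(dt)$ identifies
$\calx'$ isometrically with the dual of $\calx$.

\begin{lemma}\label{lem:weight}
Let $\kappa=\lambda^{-1}+4\int_0^\infty e^{-\lambda r}r^{-2\alpha}dr$. Then
$$
w(t)\int_{(t,T]}(s-t)^{-2\alpha}\,\frac{\mu(ds)}{w(s)}\le\kappa,\qquad 0\le t<T.
$$
\end{lemma}

\begin{proof}
With $\tau=T-t$, the left-hand side equals
$$
\frac{e^{-\lambda\tau}}{\lambda}
+\int_0^\tau e^{-\lambda r}\Big(\frac{\tau}{r(\tau-r)}\Big)^{2\alpha}dr .
$$
The fraction in brackets is symmetric about $\tau/2$ and the exponential is
decreasing, so the integral is at most twice the integral over $(0,\tau/2)$.
There the fraction is at most $2/r$.
\end{proof}

Since $\alpha<1/2$, we have $\kappa\to0$ as $\lambda\to\infty$. We fix $\lambda$
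so that $(1+T)c_0^2\kappa\le1/4$.

Consider now a process of the form
\begin{equation}\label{V}
V_s=\int_0^sa(s,t)\,dt+\int_0^sg(s,t)\,dW_t,\qquad
|a(s,t)|+|g(s,t)|_2\le(s-t)^{-\alpha}\xi_t,
\end{equation}
where the kernels are jointly measurable and progressive in $t$, and
$\E\int_0^T\xi_t^2\,w(t)^{-1}dt<\infty$. The It\^o isometry and Lemma
\ref{lem:weight} show that $V\in\calx$, with
\begin{equation}\label{Vest}
\|V\|^2\le(1+T)\,\E\int_{[0,T]}\int_0^s\big(|a|^2+|g|_2^2\big)\,dt\,\frac{\mu(ds)}{w(s)}
\le(1+T)\kappa\,\E\int_0^T\xi_t^2\,\frac{dt}{w(t)}.
\end{equation}
Hence $\Psi(\cdot,u)$ maps $\calx$ into itself for each admissible $u$, and by
\eqref{lip} it is Lipschitz with constant $1/2$. Likewise, by \eqref{grad}, the
linear operator
$$
(KY)_s=\int_0^se^{(s-t)A}B_tY_t\,dt+\int_0^sN_t(s-t)Y_t\,dW_t
$$
has norm at most $1/2$ on $\calx$.

Let $\delta u$ be a bounded process such that $\bar u+\delta u$ is admissible.
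Then $u^\epsilon=\bar u+\epsilon\,\delta u$ is admissible for $0<\epsilon\le1$.
Define $b\in\calx$ and $\ell\in\calx'$ by
\begin{gather*}
b_s=\int_0^se^{(s-t)A}\nabla_uF(\bar X_t,\bar u_t)\delta u_t\,dt
+\int_0^se^{(s-t)A}\Gamma_t(\delta u_t)\,dW_t,\\
\ell_t=\nabla_xL(\bar X_t,\bar u_t)\quad(t<T),\qquad \ell_T=\nabla\Phi(\bar X_T).
\end{gather*}
The first variation is the unique solution $Y\in\calx$ of $Y=KY+b$.

\begin{proposition}\label{prop:var}
We have
$$
\lim_{\epsilon\downarrow0}\frac{J(u^\epsilon)-J(\bar u)}{\epsilon}
=[\ell,Y]+\E\int_0^T\nabla_uL(\bar X_t,\bar u_t)\delta u_t\,dt .
$$
\end{proposition}

\begin{proof}
Put $Z^\epsilon=\bar X+\epsilon Y$. Since $\bar X=\Psi(\bar X,\bar u)$,
$$
\frac{\Psi(Z^\epsilon,u^\epsilon)-Z^\epsilon}{\epsilon}
=\frac{\Psi(\bar X+\epsilon Y,\bar u+\epsilon\,\delta u)-\Psi(\bar X,\bar u)}{\epsilon}-KY-b .
$$
This process has the form \eqref{V} with $\xi=2c_0(|Y|+|\delta u|)$, and its
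kernels tend to zero pointwise, by G\^ateaux differentiability and
\eqref{ident}. By dominated convergence in the middle term of \eqref{Vest}, it
tends to zero in $\calx$. The state $X^\epsilon=\Psi(X^\epsilon,u^\epsilon)$
therefore satisfies
$$
\|X^\epsilon-Z^\epsilon\|
\le\tfrac12\|X^\epsilon-Z^\epsilon\|+\|\Psi(Z^\epsilon,u^\epsilon)-Z^\epsilon\|,
\qquad\text{so that}\quad\|X^\epsilon-Z^\epsilon\|=o(\epsilon).
$$
Denote by $\calj(X,u)$ the right-hand side of \eqref{cost}. It is Lipschitz in
$X\in\calx$, uniformly in $u$, so
$J(u^\epsilon)=\calj(\bar X+\epsilon Y,\bar u+\epsilon\,\delta u)+o(\epsilon)$.
By (v) and dominated convergence, we may differentiate the last expression at
$\epsilon=0$ under the integral signs.
\end{proof}

\subsection{The Adjoint Equation and the Main Theorem}

The adjoint equation is formally
\begin{equation}\label{bsde}
-dp_t=\Big[A^*p_t+B_t^*p_t+\sum_{i=1}^\infty C_i^*(t)q_te_i+\ell_t\Big]dt-q_t\,dW_t,
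\qquad p_T=\ell_T .
\end{equation}
We use the notion of solution of \cite[Definition 4.1]{FHT}.

\begin{definition}\label{def}
A pair $(p,q)\in\LP(H)\times\LP(\cals_2)$ is a mild solution of \eqref{bsde} if:
\begin{enumerate}
\item the processes $(T-t)^\alpha\sum_{i\le n}C_i^*(t)q_te_i$ converge weakly in
$\LP(H)$, to a limit that we write as $(T-t)^\alpha D_t$;
\item for every $t\in[0,T]$, almost surely,
\begin{equation}\label{mild}
p_t=e^{(T-t)A^*}\ell_T+\int_t^Te^{(s-t)A^*}(B_s^*p_s+D_s+\ell_s)\,ds
-\int_t^Te^{(s-t)A^*}q_s\,dW_s .
\end{equation}
\end{enumerate}
\end{definition}

Bounded linear maps are weakly continuous. So the integral of $e^{(s-t)A^*}D_s$
in \eqref{mild} is the weak sum in $L^2(\Omega;H)$ of the series
$\sum_i\int_t^Te^{(s-t)A^*}C_i^*(s)q_se_i\,ds$, which is how it is written in
\cite{FHT}.

The theorem of \cite{FHT} has one more hypothesis, which we need only to show
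that $q_t$ itself is of trace class.

\begin{assumption}\label{hs}
$|e^{rA}|_2\le c\,r^{-\alpha}$ for $r\in(0,T]$.
\end{assumption}

There is no loss in using the same exponent here and in (iv), since either may
be increased. The next two propositions are proved in Section 4.

\begin{proposition}\label{prop:wp}
Under Assumption \ref{ass}, equation \eqref{bsde} has a unique mild solution
$(p,q)$. The convergence in Definition \ref{def} holds in the norm of $\LP(H)$,
and also a.e.\ in $H$. Almost everywhere, $v\mapsto q_t^*\Gamma_t(v)$ is a bounded
linear map from $U$ to $\cals_1$. If Assumption \ref{hs} also holds, then
$q_t\in\cals_1$ a.e.\ and
$$
\E\int_0^T(T-t)^{2\alpha}|q_t|_1^2\,dt<\infty .
$$
\end{proposition}

\begin{proposition}\label{prop:dual}
Under Assumption \ref{ass}, the first variation $Y$ satisfies
$$
[\ell,Y]=\E\int_0^T\Big(\<\nabla_uF(\bar X_t,\bar u_t)\delta u_t,p_t\>
+\Tr\big[q_t^*\Gamma_t(\delta u_t)\big]\Big)dt,
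$$
and the integral converges absolutely.
\end{proposition}

\begin{theorem}\label{SMP}
Let Assumption \ref{ass} hold, let $(\bar u,\bar X)$ be optimal, and let $(p,q)$
be the unique mild solution of \eqref{bsde}. Then, $d\P\otimes dt$-a.e., for all
$v\in\calu$,
$$
\<\nabla_uF(\bar X_t,\bar u_t)(v-\bar u_t),p_t\>
+\nabla_uL(\bar X_t,\bar u_t)(v-\bar u_t)
+\Tr\big[q_t^*\Gamma_t(v-\bar u_t)\big]\ge0 .
$$
\end{theorem}

\begin{proof}
Denote the left-hand side by $h_t(v)$. Fix $v\in\calu$ and $n\ge1$, and consider
the progressive set
$$
\Lambda=\{(\omega,t):h_t(v)<0,\ |v-\bar u_t|\le n\}.
$$
The process $\delta u=1_\Lambda(v-\bar u)$ is bounded and $\bar u+\delta u$ is
admissible. Optimality and Propositions \ref{prop:var} and \ref{prop:dual} give
$\E\int_0^T1_\Lambda h_t(v)\,dt\ge0$, so $\Lambda$ is a null set. As $n$ is
arbitrary, $h_t(v)\ge0$ a.e. Finally, $\calu$ is separable and $h_t(\cdot)$ is
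a.e.\ continuous, so one null set serves for all $v$.
\end{proof}

\begin{remark}
In the arXiv text of \cite{FHT} the backward equation is analysed for $F=0$, and
the term $B_t^*p_t$ is left out of the displayed adjoint equation. It has to be
restored when $\nabla_xF\ne0$. For instance, take $H=U=\R$, $T=1$, $x=0$,
$A=G=0$, $F(y,u)=y+u$ and $\calu=[-3,3]$. Let $L$ and $\Phi$ be smooth, compactly
supported, and equal to $u^2/2$ and $y$ for $|y|,|u|\le6$. Then
$\bar u_t=-e^{1-t}$ is optimal. Without the term $B_t^*p_t$ one would get
$p\equiv1$, and the inequality would fail at $v=0$.
\end{remark}

\section{The Singular Backward Equation}

We now prove Propositions \ref{prop:wp} and \ref{prop:dual}. An element
$\varphi\in\calx'$ will encode both a drift, namely $\varphi_t$ for $t<T$, and a
terminal value $\varphi_T$.

\subsection{Backward Equations with a Given Drift}

Let $\varphi\in\calx'$. By the martingale representation theorem there is a
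jointly measurable $\cals_2$-valued kernel $z(s,t)$, progressive in $t$ and zero
for $t\ge s$, such that for $\mu$-almost every $s$
\begin{equation}\label{z}
\varphi_s=\E\varphi_s+\int_0^sz(s,t)\,dW_t,\qquad
\E\int_0^s|z(s,t)|_2^2\,dt\le\E|\varphi_s|^2 .
\end{equation}
Following \cite{HuPe91}, we set
\begin{equation}\label{pq}
p^\varphi_t=\E\Big(\int_{[t,T]}e^{(s-t)A^*}\varphi_s\,\mu(ds)\,\Big|\,\calf_t\Big),
\qquad
q^\varphi_t=\int_{(t,T]}e^{(s-t)A^*}z(s,t)\,\mu(ds).
\end{equation}
Since $1/w$ is $\mu$-integrable, the Cauchy--Schwarz inequality gives
\begin{equation}\label{L1}
\E\Big(\int_{[0,T]}|\varphi_s|\,\mu(ds)\Big)^2
+\E\int_0^T\Big(\int_{[0,T]}|z(s,t)|_2\,\mu(ds)\Big)^2dt\le c\,\|\varphi\|_*^2 .
\end{equation}
Hence $q^\varphi\in\LP(\cals_2)$. The process $p^\varphi$ is adapted and
mean-square continuous, and we take a progressive version, which lies in
$\LP(H)$.

\begin{lemma}\label{lem:free}
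The pair $(p^\varphi,q^\varphi)$ is the only pair in $\LP(H)\times\LP(\cals_2)$
such that, for every $t\in[0,T]$, almost surely,
\begin{equation}\label{free}
p_t=\int_{[t,T]}e^{(s-t)A^*}\varphi_s\,\mu(ds)-\int_t^Te^{(r-t)A^*}q_r\,dW_r .
\end{equation}
\end{lemma}

\begin{proof}
For $\mu$-almost every $s\ge t$ we have
$\varphi_s-\E(\varphi_s|\calf_t)=\int_t^sz(s,r)\,dW_r$. Apply
$e^{(s-t)A^*}=e^{(r-t)A^*}e^{(s-r)A^*}$ and integrate over $s\in[t,T]$ with
respect to $\mu$. The stochastic Fubini theorem applies, because
$\int(\E|\varphi_s|^2)^{1/2}\mu(ds)\le c\|\varphi\|_*$, and it gives \eqref{free}.

The difference $(p,q)$ of two solutions satisfies \eqref{free} with $\varphi=0$.
Conditioning on $\calf_t$ gives $p_t=0$. By the It\^o isometry, a.e.\ we have
$e^{(r-t)A^*}q_r=0$ for all rational $t\in[0,r)$. Letting $t\uparrow r$ gives
$q_r=0$.
\end{proof}

\subsection{Convergence of the Series and Trace Class Regularity}

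All the singular terms are controlled by the scalar process
$$
\theta_t=\int_{(t,T]}(s-t)^{-\alpha}|z(s,t)|_2\,\mu(ds),\qquad t<T .
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:weight},
$w(t)\theta_t^2\le\kappa\int_{(t,T]}|z(s,t)|_2^2\,w(s)\,\mu(ds)$. Integrating and
using \eqref{z}, we obtain
\begin{equation}\label{theta}
\E\int_0^Tw(t)\,\theta_t^2\,dt\le\kappa\,\|\varphi\|_*^2 .
\end{equation}

\begin{lemma}\label{lem:key}
At each point $(\omega,t)$ where $\theta_t<\infty$, the following hold.
\begin{enumerate}
\item[(a)] The partial sums of $\sum_iC_i^*(t)q_t^\varphi e_i$ have norm at most
$c_0\theta_t$ and converge in $H$ to
$$
D_t^\varphi:=\int_{(t,T]}N_t(s-t)^*z(s,t)\,\mu(ds).
$$
\item[(b)] For $v\in U$ we have
$|(q_t^\varphi)^*\Gamma_t(v)|_1\le c_0|v|\theta_t$ and
$$
\Tr\big[(q_t^\varphi)^*\Gamma_t(v)\big]
=\int_{(t,T]}\<z(s,t),e^{(s-t)A}\Gamma_t(v)\>_2\,\mu(ds).
$$
\item[(c)] Under Assumption \ref{hs}, $|q_t^\varphi|_1\le c\,\theta_t$.
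\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$.
For $R\in\cals_2$ and $h\in H$, \eqref{ident} gives
$$
\Big\<\sum_{i\le n}C_i^*(t)e^{rA^*}Re_i,h\Big\>
=\sum_{i\le n}\<Re_i,e^{rA}C_i(t)h\>=\<R\Pi_n,N_t(r)h\>_2 .
$$
Therefore, by \eqref{pq},
$$
\sum_{i\le n}C_i^*(t)q_t^\varphi e_i
=\int_{(t,T]}N_t(s-t)^*\big(z(s,t)\Pi_n\big)\,\mu(ds).
$$
By \eqref{grad} the integrand has norm at most $c_0(s-t)^{-\alpha}|z(s,t)|_2$.
Since $z(s,t)\Pi_n\to z(s,t)$ in $\cals_2$, dominated convergence applies.

(b) By \eqref{pq},
$$
(q_t^\varphi)^*\Gamma_t(v)=\int_{(t,T]}z(s,t)^*\,\big(e^{(s-t)A}\Gamma_t(v)\big)\,\mu(ds).
$$
The integrand is a product of two Hilbert--Schmidt operators. By \eqref{grad}
and \eqref{ident} its trace norm is at most $c_0|v|(s-t)^{-\alpha}|z(s,t)|_2$. So
the integral converges in $\cals_1$ and commutes with the trace.

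(c) In the same way, the integrand defining $q_t^\varphi$ has trace norm at most
$|e^{(s-t)A^*}|_2\,|z(s,t)|_2\le c(s-t)^{-\alpha}|z(s,t)|_2$.
\end{proof}

By (a), \eqref{theta} and dominated convergence,
\begin{equation}\label{strong}
(T-t)^\alpha\sum_{i\le n}C_i^*(t)q_t^\varphi e_i\longrightarrow(T-t)^\alpha D_t^\varphi
\qquad\text{in the norm of }\LP(H).
\end{equation}

\subsection{Duality, Existence and Uniqueness}

Let $K^*:\calx'\to\calx'$ be the transpose of $K$, so that $\|K^*\|\le1/2$.

\begin{lemma}\label{lem:adj}
For every $\varphi\in\calx'$,
\begin{gather}
(K^*\varphi)_t=B_t^*p_t^\varphi+D_t^\varphi\quad(t<T),\qquad(K^*\varphi)_T=0,
\label{Kstar}\\
[\varphi,b]=\E\int_0^T\Big(\<\nabla_uF(\bar X_t,\bar u_t)\delta u_t,p_t^\varphi\>
+\Tr\big[(q_t^\varphi)^*\Gamma_t(\delta u_t)\big]\Big)dt,\label{phib}
\end{gather}
and the last integral converges absolutely.
\end{lemma}

\begin{proof}
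Let $V$ be as in \eqref{V}, with $a(s,t)=e^{(s-t)A}\rho_t$ for some
$\rho\in\LP(H)$. By \eqref{z} and the It\^o isometry, for $\mu$-almost every $s$,
$$
\E\<\varphi_s,V_s\>
=\E\int_0^s\Big(\<e^{(s-t)A^*}\varphi_s,\rho_t\>+\<z(s,t),g(s,t)\>_2\Big)dt .
$$
We integrate with respect to $\mu(ds)$ and exchange the integrals. This is
justified by \eqref{L1} for the first term, and for the second by
$\E\int_0^T\theta_t\xi_t\,dt<\infty$, which follows from \eqref{theta}. Since
$\rho_t$ is $\calf_t$-measurable, we obtain
$$
[\varphi,V]=\E\int_0^T\Big(\<p_t^\varphi,\rho_t\>
+\int_{(t,T]}\<z(s,t),g(s,t)\>_2\,\mu(ds)\Big)dt .
$$
For $V=KZ$, with arbitrary $Z\in\calx$, this reads
$[\varphi,KZ]=\E\int_0^T\<B_t^*p_t^\varphi+D_t^\varphi,Z_t\>\,dt$, which is
\eqref{Kstar}. For $V=b$ it is \eqref{phib}, by Lemma \ref{lem:key}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
Since $\|K^*\|\le1/2$, the equation
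\begin{equation}\label{fix}
\varphi=\ell+K^*\varphi
\end{equation}
has exactly one solution in $\calx'$.

\emph{Existence.} Let $\varphi$ be this solution. By \eqref{strong}, the pair
$(p^\varphi,q^\varphi)$ satisfies condition 1 of Definition \ref{def} with
$D=D^\varphi$. By \eqref{Kstar}, we have $\varphi_T=\ell_T$ and
$\varphi_t=\ell_t+B_t^*p_t^\varphi+D_t^\varphi$ for $t<T$. So \eqref{free} is
exactly \eqref{mild}.

\emph{Uniqueness.} Given any mild solution $(p,q)$, define $\psi_T=\ell_T$ and
$\psi_t=\ell_t+B_t^*p_t+D_t$ for $t<T$. Then $\psi\in\calx'$, and \eqref{mild}
together with Lemma \ref{lem:free} gives $(p,q)=(p^\psi,q^\psi)$. Now
\eqref{strong}, applied to $\psi$, identifies the weak limit $D$ as $D^\psi$. By
\eqref{Kstar}, $\psi$ solves \eqref{fix}, and so $\psi=\varphi$.

The remaining assertions follow from Lemma \ref{lem:key}, \eqref{theta} and
\eqref{strong}.
\end{proof}

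\begin{proof}[Proof of Proposition \ref{prop:dual}]
With $\varphi$ as in \eqref{fix},
$$
[\ell,Y]=[\varphi-K^*\varphi,Y]=[\varphi,Y-KY]=[\varphi,b].
$$
Since $(p,q)=(p^\varphi,q^\varphi)$, the claim is \eqref{phib}.
\end{proof}

\section{Appendix}

\subsection{Trace Class Operators}

The space $\cals_1$ is a separable Banach space, continuously embedded in
$\cals_2$, and $|\Tr Q|\le|Q|_1$ for $Q\in\cals_1$. For $R,R'\in\cals_2$ one has
$$
|R^*|_2=|R|_2,\qquad |R^*R'|_1\le|R|_2|R'|_2,\qquad \Tr(R^*R')=\<R,R'\>_2 ;
$$
see \cite{Ri}. In particular, the product of two measurable $\cals_2$-valued
functions is measurable with values in $\cals_1$. By separability, an
$\cals_2$-valued function is measurable as soon as its matrix entries are.

\subsection{Stochastic Integrals Depending on a Parameter}

We use the martingale representation theorem in the following form: the It\^o
integral is an isometry from $\LP(\cals_2)$ onto the centred elements of
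$L^2(\Omega,\calf_T;H)$; see \cite{DaZa}. A strongly measurable function of $s$
with values in an $L^2$ space has a jointly measurable representative. Applying
the isometry or its inverse to such a function gives jointly measurable versions
of $V$ in \eqref{V} and of $z$ in \eqref{z}. Since a bounded operator commutes
with Bochner integrals, we also obtain the stochastic Fubini theorem:
$$
\int\!\int_0^Tg(s,r)\,dW_r\,\mu(ds)=\int_0^T\!\!\int g(s,r)\,\mu(ds)\,dW_r
\qquad\text{if}\quad\int|g(s,\cdot)|_{\LP(\cals_2)}\,\mu(ds)<\infty .
$$
Measurable adapted processes are always replaced by progressive modifications.
Finally, $G(x,u)y=\lim_{r\downarrow0}e^{rA}G(x,u)y$ is a Borel function of
$(x,u)$, and derivatives are limits of difference quotients. Hence $B$, $C_i$,
$N$, $\Gamma$ and their adjoints are strongly measurable in all their variables,
and progressive in $(\omega,t)$.

\end{document}
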